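\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\R{\mathbf R}\def\C{\mathbf C}
\def\F{\mathbf F}\def\G{\mathbf G}\def\D{\mathbf D}\def\T{\mathbf T}
\def\bL{\mathbf L}\def\cO{\mathcal O}\def\cH{\mathcal H}
\def\cX{\mathcal X}\def\cD{\mathcal D}\def\cY{\mathcal Y}
\def\fa{\mathfrak a}\def\fc{\mathfrak c}\def\fn{\mathfrak n}
\def\fq{\mathfrak q}\def\fP{\mathfrak P}\def\Nm{\mathrm N}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HT}{HT}\DeclareMathOperator{\dlog}{dlog}

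\begin{document}

\title[Constant terms in small weight]{Constant Terms of Group Ring Valued Hilbert Modular Forms in Small Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Silliman proved that the constant term map on integral Hilbert modular forms is surjective in sufficiently large weight. We show that in every weight $k\ge3$ it has an integral section commuting with the diamond operators. The constant terms may be prescribed at all cusps, and there is no condition on the field, the level or the residue characteristic. For every field and every prime $p$, the bound $k\ge 3$ is optimal. In weight two, Silliman's theorem still holds whenever the level is not prime to $p$. When the level is prime to $p$, we identify the image with a lattice of topological residues, for all $p$ outside an explicit finite set depending only on the field.
\end{abstract}

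\maketitle

\section{Introduction}

\subsection{Constant terms and Ribet's method}
In Ribet's method one starts from an Eisenstein series whose constant terms are divisible by an $L$-value, and makes it cuspidal by subtracting a multiple of an integral form with prescribed constant terms. Chai \cite{chai} produced such forms over totally real fields for Wiles's proof of the Iwasawa main conjecture. Silliman \cite{sil} extended Chai's theorem to the group $\Res_{F/\Q}\mathrm{GL}_2$, to all $p$-unramified cusps, and to group ring coefficients. His version is an input to the work of Dasgupta--Kakde \cite{dk} on the Brumer--Stark conjecture.

Both proofs rest on Serre vanishing for an ample line bundle. They therefore require the weight to exceed an unspecified bound depending on the field, the level and $p$. Here we find the best possible bound.

\subsection{Statement of results}
Let $F$ be totally real of degree $d$, let $\fn\subset\cO_F$ be a nonzero ideal, and let $G=G_\fn^+$ be the narrow ray class group. Write $\fn\cap\Z=m\Z$ with $m>0$, and put $\cO=\Z[\mu_m]$. As in \cite{sil}, $M_k(\fn,B)$ denotes the forms of parallel weight $k$ and level $\Gamma_1(\fn)$ with coefficients in $B$, and $C_k(B)$ denotes the module of constant terms, with one copy of $B$ for each admissible cusp. The group $G$ acts on both by diamond operators.

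\begin{ithm}\label{t:global}
For every $F$, every $\fn$ and every $k\ge3$, there is an $\cO[G]$-linear map
\[ s\colon C_k(\cO)\longrightarrow M_k(\fn,\cO) \]
such that $\const(s(c))=c$ for all $c$.
\end{ithm}

Now fix a prime $p$. Put $\cO^{(p)}=\Z_{(p)}[\mu_{m'}]$, where $m'$ is the prime-to-$p$ part of $m$, and let $C_{p,k}\subset C_k$ be the summand supported on the $p$-unramified cusps. Let $R$ be an $\cO^{(p)}$-algebra, $B$ an $R$-module, and $\psi\colon G\to R^*$ a character. The main theorem of \cite{sil} says that the maps
\begin{equation}\label{e:sil}
M_k(\fn,B)\to C_{p,k}(B),\qquad M_k(\fn,B)^\psi\to C_{p,k}(B)^\psi
\end{equation}
are surjective for $k$ sufficiently large.

\begin{ithm}\label{t:range}
Let $F$ and $p$ be arbitrary.
\begin{enumerate}
\item Suppose that $k\ge3$, or that $k=2$ and some prime above $p$ divides $\fn$. Then the maps \eqref{e:sil} are surjective for all $R$, $B$ and $\psi$.
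\item There are infinitely many $\fn$ prime to $p$ for which $M_2(\fn,R)\to C_{p,2}(R)$ is surjective neither for $R=\cO^{(p)}$ nor for $R=\overline\F_p$.
\end{enumerate}
\end{ithm}

We know of two earlier results in small weight. (1) The vanishing theorem of Lan--Suh \cite{ls} gives surjectivity for $k\ge3$ on the PEL Hilbert modular varieties of neat level prime to $p$, when $p\ge d$ is a prime of good reduction. It does not address isotypic components when $p$ divides $\#G$. (2) Following Ohta \cite{ohta} and Hsieh \cite{hsieh}, Shih \cite{shih} proves surjectivity for ordinary $\Lambda$-adic Hilbert modular forms, with a control theorem in weights $k\ge2$ at level divisible by $p$. There $p$ is odd and unramified in $F$. Our theorems allow $p=2$, ramified $p$, and elliptic points. Theorem~\ref{t:global} also controls the $p$-ramified cusps, and treats all primes at once.

In the case left out of Theorem~\ref{t:range}(1), the obstruction is topological. In weight two, $G$ acts through the wide ray class group $G_\fn$. Let $Y_0(\fn)$ be the orbifold quotient by $G_\fn$ of the complex Hilbert modular variety of level $\Gamma_1(\fn)$. Suppose that $\fn$ is prime to $p$. A $\Z_p[G_\fn]$-module $B$ gives a local system on $Y_0(\fn)$, and integration over the unipotent tori at the cusps gives a map
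\[ \res\colon H^d(Y_0(\fn),B)\longrightarrow C_2(B)^G, \]
where $G$ acts diagonally (see \S\ref{ss:image}). Put $W=W(\overline\F_p)$.

\begin{ithm}\label{t:two}
Let $\fn$ be prime to $p$, and let $B$ be a $\Z_p[G_\fn]$-module that is finite free over $\Z_p$. Then
\[ W\otimes_{\Z_p}\res H^d(Y_0(\fn),B)\ \subset\ \const\bigl(M_2(\fn,W\otimes_{\Z_p} B)^G\bigr). \]
Equality holds if $p>d+1$ and $p$ is unramified in $F$.
\end{ithm}

Taking $B=\Z_p[G_\fn]$ describes the whole image, and taking $B=R(\psi^{-1})$, with $R$ finite free over $\Z_p$, describes the image on forms of nebentype $\psi$. We do not know whether equality holds at the remaining primes. In \S\ref{ss:appl} we give applications to congruences, and relate the obstruction for cubic fields to $K_2(F)$.

\subsection{Method}
We attach to a system of constant terms $c$ a canonical sum of modular symbols, whose cohomology class has residues $c$. We then apply the $p$-adic Hodge--Tate map to that class. A computation on the Tate uniformization shows that the resulting form has integral $q$-expansion and constant terms $c$. The construction takes place on the generic fiber, so bad reduction causes no difficulty. It is canonical, so it commutes with $G$.

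The Hodge--Tate Eichler--Shimura map is due to Faltings \cite{faltings}. We build it from Scholze's results \cite{sch1,sch2}, in the manner of \cite{chj}. Integral comparisons between residues and constant terms occur in Ohta's work \cite{ohta} on ordinary parts for $F=\Q$, and boundaries of modular symbols are central to Harder's study of Eisenstein denominators \cite{harder}.

\medskip
\noindent\textbf{Notation.} We fix an ordering of the real places of $F$. We write $U^+$ for the totally positive units, $U_{1,\fn}$ for the units congruent to $1$ modulo $\fn$, and $\fP$ for the $p$-part of $\fn$. When $F=\Q$, modular forms are required to be holomorphic at the cusps.

\section{Cusps, $q$-expansions, and Tate charts}\label{s:cusps}

\subsection{Labels}\label{ss:labels}
We use the language of \cite[\S4]{sil}. A \textbf{component label} $\alpha$ consists of a projective $\cO_F$-module $H$ of rank two, an injection $\gamma\colon\cO_F/\fn\to H/\fn H$, and a positivity on $\det_{\cO_F}H$. Let $\cH_\alpha\cong\cH^d$ be the space of $F$-linear complex structures on $H_\R$ inducing this positivity. It carries the family $A=H_\R/H$ and the line bundle $\omega=\det\Lie(A)^\vee$. An element of $M_k(\fn,\C)$ is a family of sections $f_\alpha\in H^0(\cH_\alpha,\omega^k)$ compatible with isomorphisms of labels.

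A \textbf{cusp label} is a pair $(\alpha,L)$ with $L\subset H_\Q$ an $F$-line. We usually suppress $\alpha$. Put
\[ \fa_L=H\cap L,\qquad \Lambda_L=\Hom_{\cO_F}(H/\fa_L,\fa_L). \]
We view $\Lambda_L$ as the group of unipotent automorphisms of $H$ fixing $L$. Call a line $L'$ \textbf{opposite} to $L$ if $H=\fa_L\oplus\fa_{L'}$. The lines opposite to $L$ form a $\Lambda_L$-torsor.

At each point of $\cH_\alpha$ we have $\Lie(A)=\fa_L\otimes\C$. An opposite line therefore defines a period $\tau\colon H/\fa_L\cong\fa_{L'}\to\fa_L\otimes\C$. This identifies $\cH_\alpha$ with $\Lambda_{L,\R}+i\Lambda_{L,\R}^+$ for an orthant $\Lambda_{L,\R}^+$, and changing $L'$ translates $\tau$ by $\Lambda_L$. The orthant and the ordering of the places orient $\Lambda_{L,\R}$.

The torus $A$ is a quotient of $\fa_L\otimes\C^*$. Logarithmic derivatives of characters embed $(\det_\Z\fa_L)^{-1}$ in $H^0(\cH_\alpha,\omega)$. Let $\omega_L$ be one of its two generators. The $q$-expansion of $f$ at $L$ is
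\[ f_\alpha=\sum_{\mu\in\Hom(\Lambda_L,\Q)}a_\mu(f,L)\,e^{2\pi i\mu(\tau)}\,\omega_L^k . \]
The group $C_k(\Z)$ consists of the families $c=(c_L\omega_L^k)$, indexed by cusp labels and with $c_L\in\Z$, that are compatible with isomorphisms. Such a family vanishes at the non-admissible cusps. We have $C_k(B)=C_k(\Z)\otimes B$ and $\const(f)=(a_0(f,L)\omega_L^k)$.

Let $\fc$ be a fractional ideal prime to $\fn$. The label $\alpha\otimes\fc$ has lattice $\fc H\subset H_\Q$. It has the same $\cH_\alpha$, $\omega$, $\Lambda_L$ and opposite pairs as $\alpha$, and we take its generator at $L$ to be $\omega_L/\Nm\fc$. The diamond operators are the maps
\begin{equation}\label{e:diamond}
(\langle\fc\rangle f)_\alpha=(\Nm\fc)^kf_{\alpha\otimes\fc},\qquad (\langle\fc\rangle c)_{\alpha,L}=c_{\alpha\otimes\fc,L}.
\end{equation}
It will not matter whether these are indexed by $\fc$ or by $\fc^{-1}$.

The cusp $L$ is \textbf{$p$-unramified} if $\gamma$ modulo $\fP$ has image $\fa_L/\fP\fa_L$. It is \textbf{unramified} if this holds for all $p$. We take two facts from \cite[\S\S6.2, 7.1]{sil}.
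\begin{itemize}
\item[(Q1)] For a subring $R\subset\C$, the module $M_k(\fn,R)=M_k(\fn,\Z)\otimes R$ is finitely generated. It consists of the forms whose coefficients at the unramified cusps lie in $R$.
\item[(Q2)] The map $\const_p\colon M_k(\fn,B)\to C_{p,k}(B)$ is defined, $G$-equivariant and functorial for $\cO^{(p)}$-modules $B$. In particular, taking $p\nmid m$, the full map $\const$ is defined over $\Q(\mu_m)$.
\end{itemize}

\subsection{Auxiliary level}\label{ss:aux}
Fix $p$ and an integer $\ell\ge3$ prime to $pm$. Let $\Gamma_\alpha\subset\mathrm{SL}_{\cO_F}(H)$ be the subgroup that fixes $\gamma$ and acts trivially on $H/\ell H$. Then $Y_\alpha=\Gamma_\alpha\backslash\cH_\alpha$ is a component of a fine moduli scheme over $\C$, with universal abelian scheme $\pi\colon A\to Y_\alpha$. An isomorphism of labels induces an algebraic isomorphism of the pairs $(Y_\alpha,A)$. Also $Y_{\alpha\otimes\fc}=Y_\alpha$, and the identity of $H_\Q$ is a quasi-isogeny between the two abelian schemes.

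Put $\Lambda'_L=\Lambda_L\cap\Gamma_\alpha$ and $w_L=[\Lambda_L:\Lambda_L']$. If $L$ is $p$-unramified, then $\Lambda'_L\supset\ell\fn\fP^{-1}\Lambda_L$. Hence
\begin{equation}\label{e:width}
p\nmid w_L\quad\text{if $L$ is $p$-unramified.}
\end{equation}

Let $\eta_L=(2\pi i)^d\,d\mu_1(\tau)\wedge\dots\wedge d\mu_d(\tau)$, for an oriented basis $(\mu_i)$ of $\Hom(\Lambda_L,\Z)$. Define
\[ \kappa_\alpha\colon\omega^2\xrightarrow{\ \sim\ }\Omega^d,\qquad \omega_L^2\mapsto\eta_L. \]
This does not depend on $L$. Indeed, choose $H_\Q=F^2$ with $L=0\oplus F$, so that $z\in\cH^d$ corresponds to the coordinate $u=xz+y$ on $H_\R$. Then $\kappa_\alpha$ is
\[ (du_1\wedge\dots\wedge du_d)^2\mapsto(2\pi i)^{-d}\sqrt{\mathrm{disc}\,F}\;\Nm(\det H)\,dz_1\wedge\dots\wedge dz_d, \]
and this formula is invariant under changes of basis in $\mathrm{GL}_2^+(F)$. The map $\kappa_\alpha$ is a constant multiple of the determinant of the Kodaira--Spencer isomorphism, so it is algebraic on $Y_\alpha$.

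\subsection{Tate charts}\label{ss:tate}
Let $\overline Y_\alpha$ be a smooth projective toroidal compactification with strict normal crossings boundary. The scheme $A$ extends to a semi-abelian scheme on it. A \textbf{corner} is a point where $d$ branches of the boundary meet. A corner $x$ over the cusp $L$ corresponds to an oriented basis $(\mu_i)$ of $\Hom(\Lambda'_L,\Z)$, and the functions $t_i=e^{2\pi i\mu_i(\tau)}$ are coordinates at $x$. The $q$-expansions at $L$ are power series in the $t_i$, and
\begin{equation}\label{e:eta}
\eta_L=w_L\dlog t,\qquad \dlog t:=\dlog t_1\wedge\dots\wedge\dlog t_d .
\end{equation}

Fix a field isomorphism $\iota\colon\C\cong\C_p$, and use it to identify the two fields. The roots of unity $e^{2\pi i/p^n}$ then trivialize all Tate twists. The superscript ``an'' denotes rigid analytification over $\C_p$.

Over the completion at $x$, the semi-abelian scheme is given by Mumford's construction over $\Z[[t_1,\dots,t_d]]$. Its level structure is defined after adjoining $\mu_{\ell m}$ and then inverting $\ell m\,t_1\cdots t_d$. The resulting algebraic $q$-expansions agree with the complex ones. For these facts see \cite[\S\S4--6]{rap}, \cite[Ch.~III]{fc} and \cite{lan}. Let $\D$ be the open unit polydisc with coordinates $t_i$, and let $\D^*\subset\D$ be the locus $t_1\cdots t_d\ne0$. We obtain a morphism $\D\to\overline Y_\alpha^{\rm an}$, which is a local isomorphism at the origin and has the following properties.
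\begin{itemize}
\item[(T1)] For $y\in\D^*(\C_p)$, the fiber $A_y$ is the quotient of $\fa_L\otimes\G_m^{\rm an}$ by a lattice. The resulting subgroups $\fa_L\otimes\mu_{p^n}\subset A[p^n]$ and generator $\omega_L$ of $\omega$ are defined on all of $\D$.
\item[(T2)] An algebraic section of $\omega^j\otimes\Omega^d$ with complex expansion $g(t)\,\omega_L^j\dlog t$ has the same expansion on $\D^*$.
\end{itemize}

\section{The Hodge--Tate map}\label{s:HT}

\subsection{An estimate on tori}
Let $V$ be a smooth rigid space over $\C_p$, and let $\nu$ be the projection from its pro-\'etale site to its \'etale site. By \cite[Prop.~3.23, Lemma~3.24]{sch2} there are functorial isomorphisms $R^i\nu_*\widehat\cO\cong\Omega_V^i$. They take cup products to wedge products, and the Kummer class $[u]$ of a unit to $\dlog u$. For a vector bundle $\mathcal E$ on $V$ we get an $\cO(V)$-linear edge map
\[ \HT\colon H^i(V,\mathcal E\otimes\widehat\cO)\longrightarrow H^0(V,\mathcal E\otimes\Omega_V^i), \]
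with pro-\'etale cohomology on the left. We also apply $\HT$ to classes with coefficients in $\widehat\Z_p\subset\widehat\cO$.

For $r\in|\C_p^*|$, let $\T_r$ be the affinoid $|t_1|=\dots=|t_d|=r$. Write $[t]=[t_1]\cup\dots\cup[t_d]$, so that $\HT([t])=\dlog t$.

\begin{lemma}\label{l:torus}
Let $\xi\in H^d(\T_r,\widehat\Z_p)$, and write $\HT(\xi)=g\dlog t$. Then $|g|\le1$ on $\T_r$.
\end{lemma}

\begin{proof}
After rescaling the coordinates we may assume $r=1$. Put $S=\cO_{\C_p}\langle t_i^{\pm1}\rangle$ and $S_\infty=\cO_{\C_p}\langle t_i^{\pm1/p^\infty}\rangle$. The perfectoid cover defined by $S_\infty$ gives a map
\[ H^d_{\rm cont}(\Z_p^d,S_\infty)\longrightarrow H^d(\T_1,\widehat\cO^+) \]
whose cokernel is killed by the maximal ideal of $\cO_{\C_p}$. Decomposing $S_\infty$ by monomials shows that the source is the direct sum of $S\cdot[t]$ and a module killed by $p$; see \cite[Lemmas~4.10, 5.5, 5.6]{sch1}. So whenever $|\epsilon|<1$, the class $\epsilon\xi$ lies in $S\cdot[t]$ up to torsion. As $\HT$ kills torsion, $\epsilon g\in S$. Now let $|\epsilon|\to1$.
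\end{proof}

\subsection{From cohomology classes to modular forms}\label{ss:theta}
Let $k\ge2$ and $j=k-2$. On $Y=Y_\alpha$ consider the local system
\[ \bL=\Bigl(\textstyle\bigwedge^d_\Z\Hom(H,\Z)\Bigr)^{\otimes j}=\bigl(\textstyle\bigwedge^dR^1\pi_*\Z\bigr)^{\otimes j}. \]
The relative Hodge--Tate sequence (\cite[\S2.2]{cs}, \cite[\S1.1]{heuer}) provides a map $R^1\pi_*\widehat\Z_p\to\pi_*\Omega^1_{A/Y}\otimes\widehat\cO$ on the pro-\'etale site of $Y^{\rm an}$. It is functorial in $A$, and on each fiber it is the map $\HT$ for $A_y$. Taking exterior and tensor powers gives
\[ h\colon\bL\otimes\widehat\Z_p\longrightarrow\omega^j\otimes\widehat\cO . \]
The groups $H^i(Y,\bL/p^n)$ are finite. So by Artin's comparison theorem a Betti class $\xi\in H^d(Y,\bL\otimes\Z_p)$ is a continuous \'etale class, and it pulls back to the pro-\'etale site of $Y^{\rm an}$. Define
\[ \Theta_\alpha(\xi)=\kappa_\alpha^{-1}\HT(h(\xi))\in H^0(Y^{\rm an},\omega^k). \]

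Restriction from $H$ to $\fa_L$ gives a $\Lambda_L$-invariant map
\[ \lambda_L\colon\bL\to(\det\fa_L)^{-j}=\Z\,\omega_L^j\cong\Z . \]
For $y\in\Lambda_{L,\R}^+$, let $T_L\to Y$ be the oriented torus $(\Lambda_{L,\R}+iy)/\Lambda_L'$. The \textbf{residue} of $\xi$ at $L$ is
\[ \res_L(\xi)=w_L^{-1}\int_{T_L}\lambda_L(\xi)\ \in\ w_L^{-1}\Z_p . \]
It does not depend on $y$.

\begin{prop}\label{p:HT}
The section $f=\Theta_\alpha(\xi)$ is algebraic, and is a modular form of weight $k$ for $\Gamma_\alpha$. At every cusp $L$,
\[ w_L\,a_\mu(f,L)\in\cO_{\C_p}\ \text{ for all }\mu,\qquad a_0(f,L)=\res_L(\xi). \]
\end{prop}

\begin{proof}
Choose a corner $x$ over $L$, with its chart $\D$.

\smallskip\noindent\textbf{The map $h$ on the chart.}
By (T1), restriction to $\fa_L\otimes\Z_p(1)\subset T_pA$ defines a map of sheaves $\lambda_L^{\rm rig}\colon\bL\otimes\widehat\Z_p\to\widehat\Z_p$ on $\D^*$. We claim that $h=\lambda_L^{\rm rig}\,\omega_L^j$. Since $\D^*$ is reduced, this can be checked on the fibers at points $y\in\D^*(\C_p)$.

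Let $v\in H^1(A_y,\Z_p)=\Hom(T_pA_y,\Z_p)$. The uniformization $\fa_L\otimes\G_m^{\rm an}\to A_y$ commutes with multiplication by $p^n$. So $v$ pulls back to the Kummer class of its restriction $\chi\in\Hom(\fa_L,\Z)\otimes\Z_p$, which is a $\Z_p$-combination of characters. By functoriality $\HT(v)$ pulls back to $\dlog\chi$. Taking exterior and tensor powers proves the claim.

Consequently, on $\D^*$ we have
\[ \HT(h(\xi))=g\,\omega_L^j\dlog t,\qquad\text{where}\quad g\dlog t=\HT(\lambda_L^{\rm rig}\xi). \]
By Lemma~\ref{l:torus}, $|g|\le1$ on $\T_r$ for all $r<1$.

\smallskip\noindent\textbf{Algebraicity.}
If $d=1$, then $g$ is bounded on the punctured disc, so it extends over the origin. Thus $f$ extends over every cusp, and it is algebraic by rigid GAGA. If $d>1$, then $\omega$ extends to a line bundle on the minimal compactification, which is normal and projective with finite boundary \cite{chai}. Analytic functions on a normal rigid space extend across analytic subsets of codimension at least two \cite{lut}. So $f$ extends, and GAGA applies again.

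\smallskip\noindent\textbf{Integrality.}
By (T2) and \eqref{e:eta}, $g=\sum_{e\in\Z_{\ge0}^d}g_et^e$ is $w_L$ times the $q$-expansion of $f$. The bound on $\T_r$ says that $|g_e|\,r^{e_1+\dots+e_d}\le1$. Letting $r\to1$ gives $|g_e|\le1$.

\smallskip\noindent\textbf{The constant term.}
Put $a=w_L\res_L(\xi)\in\Z_p$, and fix $n\geq1$. We show that $|g(0)-a|\le|p^n|$.

The $p^n$-torsion of the semi-abelian scheme is \'etale and separated over $\overline Y$. Its fiber $\fa_L\otimes\mu_{p^n}$ at $x$ therefore extends to a subgroup over an \'etale neighborhood $V$ of $x$, uniquely near $x$. Let $V^*=V\times_{\overline Y}Y$. Restriction to this subgroup defines $\lambda\colon\bL/p^n\to\Z/p^n$ on $V^*$. By uniqueness, $\lambda$ agrees modulo $p^n$ with $\lambda_L$ on a complex neighborhood of $x$, and with $\lambda_L^{\rm rig}$ on a rigid one.

Let $t_i'$ be an algebraic equation at $x$ for the branch $t_i=0$, and let $\jmath\colon Y\to\overline Y$ be the inclusion. The stalk $(R^d\jmath_*\Z/p^n)_x$ is free of rank one on $[t']$. By comparison with the complex topology, the coefficient of $[t']$ in a class is its integral over a small torus $T_L$. Hence, after shrinking $V$,
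\[ \lambda(\xi)=a[t']\quad\text{in }H^d(V^*,\Z/p^n). \]
A small enough rigid polydisc about $x$ lifts to $V$, and on a small enough one the units $t_i'/t_i$ are $p^n$-th powers. So for small $r$, the class $\lambda_L^{\rm rig}\xi-a[t]$ vanishes in $H^d(\T_r,\Z/p^n)$. It is therefore divisible by $p^n$ in $H^d(\T_r,\widehat\Z_p)$. Lemma~\ref{l:torus} gives $|g-a|\le|p^n|$ on $\T_r$, and in particular $|g(0)-a|\le|p^n|$. As $n$ is arbitrary, $g(0)=a$.
\end{proof}

\section{Modular symbols}\label{s:symbols}

Let $(L,L')$ be an ordered pair of opposite lines, with period coordinate $\tau$. Put
\[ \Phi(L,L')=\{\mathrm{Re}\,\tau=0\}\subset\cH_\alpha . \]
This is a closed submanifold of real codimension $d$, co-oriented by $\mathrm{Re}\,\tau\in\Lambda_{L,\R}$. Exchanging $L$ and $L'$ changes the upper half plane coordinates by $z_i\mapsto-1/z_i$. Hence $\Phi(L',L)=(-1)^d\Phi(L,L')$.

\begin{lemma}\label{l:finite}
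The family of all $\Phi(L_1,L_2)$ is locally finite. Fix $L$ and $y\in\Lambda^+_{L,\R}$. For large $\rho$, the submanifold $\Phi(L_1,L_2)$ meets $\Lambda_{L,\R}+i\rho y$ only if $L\in\{L_1,L_2\}$.
\end{lemma}

\begin{proof}
In the coordinates of \S\ref{ss:aux}, a point $z$ gives $H_\R$ the polarization metric
\[ \|(a,b)\|_z^2=\sum_i|a_iz_i+b_i|^2/\,\mathrm{Im}\,z_i . \]
Let $\sigma$ be the $F$-linear involution equal to $1$ on $L_1$ and to $-1$ on $L_2$. It preserves $H$, because the lines are opposite. At a point $z\in\Phi(L_1,L_2)$ it reverses both the complex structure and the alternating form, so it is an isometry. As $z$ ranges over a compact set, such isometries lie in a bounded subset of the lattice $\End(H)$. Since $\sigma$ determines the pair, the first assertion follows.

Now let $\mathrm{Im}\,\tau=\rho y$. The lengths of vectors in $\fa_L$ are proportional to $\rho^{-1/2}$. The lengths of all other vectors of $H$ are at least a constant times $\rho^{1/2}$. For large $\rho$ the shortest nonzero vectors of $H$ therefore lie in $L$. An isometry $\sigma$ must then preserve $L$, so $L$ is one of its two eigenlines.
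\end{proof}

Let $v_{L,L'}\in\bL$ be the pullback of $\omega_L^j\in(\det\fa_L)^{-j}$ under the projection $H\to\fa_L$ with kernel $\fa_{L'}$. Then
\begin{equation}\label{e:v}
\lambda_L(v_{L,L'})=1,\qquad \lambda_{L'}(v_{L,L'})=\begin{cases}0&\text{if }k\ge3,\\1&\text{if }k=2.\end{cases}
\end{equation}
For $c\in C_k(\Z)$ define
\[ Z_\alpha(c)=\sum_{(L,L')}\Phi(L,L')\otimes c_L\,v_{L,L'}, \]
the sum being over all ordered pairs of opposite lines. The product $c_Lv_{L,L'}$ does not depend on the sign of $\omega_L$, because $j\equiv k\pmod2$. Thus $Z_\alpha(c)$ is compatible with isomorphisms of labels, and in particular is $\Gamma_\alpha$-invariant. By Lemma~\ref{l:finite} it descends to a locally finite co-oriented cycle on the manifold $Y_\alpha$. Intersection with this cycle defines a class
\[ \xi_\alpha(c)\in H^d(Y_\alpha,\bL). \]

\begin{prop}\label{p:res}
If $k\ge3$, then $\res_L\xi_\alpha(c)=c_L$ for all $L$. If $k=2$, then
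\[ \res_L\xi_\alpha(c)=c_L+(-1)^dw_L^{-1}\sum_{L'}c_{L'}, \]
where $L'$ runs over the lines opposite to $L$, modulo $\Lambda'_L$.
\end{prop}

\begin{proof}
Place $T_L$ at height $\rho y$ with $\rho$ large. By Lemma~\ref{l:finite}, only the pairs $(L,L')$ and $(L',L)$ contribute. In a fixed period coordinate at $L$, the $\Phi(L,L')$ are the submanifolds $\mathrm{Re}\,\tau=\beta$ for $\beta\in\Lambda_L$. They meet $T_L$ transversally and positively, in one point for each of the $w_L$ classes of $L'$. Therefore
\[ \int_{T_L}\lambda_L(\xi_\alpha(c))=\sum_{L'}\Bigl(c_L\lambda_L(v_{L,L'})+(-1)^dc_{L'}\lambda_L(v_{L',L})\Bigr). \]
Now apply \eqref{e:v}.
\end{proof}

\section{Main results}

\subsection{Equivariant sections of the constant term}

\begin{prop}\label{p:local}
For $k\ge2$, the rule $s_\iota(c)=\bigl(\Theta_\alpha(\xi_\alpha(c))\bigr)_\alpha$ defines a $G$-equivariant homomorphism
\[ s_\iota\colon C_k(\Z)\to M_k(\fn,\cO_{\C_p}). \]
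The constant term of $s_\iota(c)$ at $(\alpha,L)$ is $\res_L\xi_\alpha(c)$.
\end{prop}

\begin{proof}
Both $\xi_\alpha(c)$ and $\Theta_\alpha$ are compatible with isomorphisms of labels. So $s_\iota(c)$ lies in $M_k(\fn,\C)$, and Proposition~\ref{p:HT} gives its constant terms. By the same proposition and \eqref{e:width}, its coefficients at the unramified cusps lie in $\cO_{\C_p}$. It is therefore integral, by (Q1).

For equivariance, use the quasi-isogeny of \S\ref{ss:aux} to identify the rational local systems for $\alpha$ and $\alpha\otimes\fc$. The maps $h$ then agree. Passing from $\alpha$ to $\alpha\otimes\fc$ divides $v_{L,L'}$ by $(\Nm\fc)^j$ and multiplies $\kappa_\alpha$ by $(\Nm\fc)^2$. Hence
\[ \xi_\alpha(\langle\fc\rangle c)=(\Nm\fc)^j\xi_{\alpha\otimes\fc}(c),\qquad \Theta_\alpha=(\Nm\fc)^2\Theta_{\alpha\otimes\fc} \]
with rational coefficients. It follows that $s_\iota(\langle\fc\rangle c)_\alpha=(\Nm\fc)^ks_\iota(c)_{\alpha\otimes\fc}$, as \eqref{e:diamond} requires.
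\end{proof}

\begin{lemma}\label{l:descent}
Let $R$ be $\cO$ or one of the rings $\cO^{(p)}$. Let $\phi\colon M\to C$ be a map of finitely generated $R[G]$-modules. Suppose that $\phi\otimes_{R,\iota}\cO_{\C_p}$ has an equivariant section for every prime $p\notin R^*$ and every $\iota\colon\C\cong\C_p$. Then $\phi$ has an equivariant section.
\end{lemma}

\begin{proof}
We must show that the identity vanishes in the cokernel of
\[ \Hom_{R[G]}(C,M)\to\End_{R[G]}(C). \]
This cokernel commutes with flat base change. Each maximal ideal $\mathfrak m$ of $R$ is induced by some $\iota$, and then $R_{\mathfrak m}\to\cO_{\C_p}$ is faithfully flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
Using (Q2), let $M$ be the kernel of
\[ \const\colon M_k(\fn,\cO)\to C_k(\Q(\mu_m))/C_k(\cO). \]
By flatness, $M\otimes_\cO\cO_{\C_p}$ is the module of forms in $M_k(\fn,\cO_{\C_p})$ with integral constant terms at all cusps. By Propositions~\ref{p:res} and~\ref{p:local}, the linear extension of $s_\iota$ is an equivariant section of $M\otimes_\cO\cO_{\C_p}\to C_k(\cO_{\C_p})$. Apply Lemma~\ref{l:descent}.
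\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(1)]
We claim that $\const_p(s_\iota(c))=c$ for $c\in C_{p,k}(\Z)$. For $k\ge3$ this is Proposition~\ref{p:res}. Let $k=2$ and $\fP\ne(1)$. If $L$ is $p$-unramified and $L'$ is opposite to $L$, then $\fa_L/\fP\fa_L$ and $\fa_{L'}/\fP\fa_{L'}$ are complementary in $H/\fP H\neq0$. So $L'$ is not $p$-unramified, and $c_{L'}=0$. The sum in Proposition~\ref{p:res} therefore vanishes, which proves the claim.

By Lemma~\ref{l:descent}, $\const_p$ has an equivariant section $s$ over $\cO^{(p)}$. By (Q2), the composite
\[ C_{p,k}(B)\xrightarrow{\ s\otimes1\ }M_k(\fn,\cO^{(p)})\otimes_{\cO^{(p)}}B\longrightarrow M_k(\fn,B) \]
is an $R[G]$-linear section of $\const_p$. It preserves $\psi$-isotypic submodules.
\end{proof}

\subsection{Failure in weight two}

\begin{proof}[Proof of Theorem~\ref{t:range}(2)]
We choose two finite collections of primes not dividing $2p$, using the Chebotarev density theorem.

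For each nontrivial class $u\in\cO_F^*/(\cO_F^*)^p$, choose a prime modulo which $u$ is not a $p$-th power. If these primes divide $\fn$, then $U_{1,\fn}\subset(\cO_F^*)^p$. The group $D_\fn=U^+/U_{1,\fn}^2$ then surjects onto $U^+/(U^+)^p$.

Next, let $a\notin\cO_F$ be an $\cO_F$-linear automorphism of a polarizable RM abelian variety over an algebraically closed field. Then $F(a)$ is a quadratic CM extension of $F$, and $\zeta=a/\bar a\ne1$ is a root of unity. Either $F(a)=F(\zeta)$, or $F(a)=F(\sqrt{-u})$ with $u\in U^+$. So only finitely many such fields occur. For each of them, choose an inert prime $\fq$ modulo which its roots of unity are distinct. If $a$ fixed a nonzero point of $A[\fq]$, we would have $a\equiv\bar a\equiv1\pmod\fq$, and hence $\zeta=1$.

Let $\fn$ be any squarefree ideal prime to $2p$ and divisible by all the chosen primes. By the last paragraph, the moduli stack $\widetilde{\mathcal M}$ of \cite[\S5.3]{sil} has trivial inertia groups over $\Z_{(p)}$. Let $X$ be a connected component of a projective toroidal compactification of $\widetilde{\mathcal M}\otimes\overline\F_p$, with boundary $D$. The moduli space of polarized objects is an \'etale $D_\fn$-torsor over $X$ \cite[\S\S5.3, 7.1]{sil}. By \cite{dp,rap}, $X$ is a normal local complete intersection, smooth along $D$, and Kodaira--Spencer identifies $\omega^2$ with $K_X(D)$ away from codimension two. Here $K_X$ is the dualizing sheaf. Both sides are line bundles, so they are isomorphic on all of $X$.

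Let $Z\subset D$ be the divisor over an unramified cusp. Then $Z=S/U^+$, where $S$ is a locally finite normal crossings union of proper toric varieties with contractible dual complex. Hence $R\Gamma(S,\cO_S)=\overline\F_p$, and
\[ H^*(Z,\cO_Z)=H^*(U^+,\F_p)\otimes\overline\F_p . \]
This algebra is generated by $\Hom(U^+,\F_p)$. The $D_\fn$-torsor restricts on $Z$ to $S/U_{1,\fn}^2$. So by our choice of $\fn$, every element of $\Hom(U^+,\F_p)$ comes from $H^1_{\text{\'et}}(X,\F_p)$. Therefore
\begin{equation}\label{e:onto}
H^{d-1}(X,\cO_X)\to H^{d-1}(Z,\cO_Z)\quad\text{is surjective.}
\end{equation}

Suppose that $f\in M_2(\fn,\overline\F_p)$ has constant term $1$ at this cusp and $0$ at all others. Then $f$ is a section of $K_X(Z)$ whose restriction to $Z$ generates $K_Z$. Multiplying \eqref{e:onto} by $f$ shows that $H^{d-1}(X,K_X(Z))\to H^{d-1}(Z,K_Z)$ is surjective. So the connecting map $H^{d-1}(Z,K_Z)\to H^d(X,K_X)$ is zero. But this map is Serre dual to the nonzero map $H^0(X,\cO_X)\to H^0(Z,\cO_Z)$. Hence there is no such $f$ over $\overline\F_p$, and so there is none over $\cO^{(p)}$.
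\end{proof}

\begin{remark}
Weight one cannot be included in Theorem~\ref{t:range}(1), even when $p\mid\fn$. Take $F=\Q$, $\fn=p=37$ and $R=\Z_{37}$, and let $\psi$ be the $31$st power of the Teichm\"uller character. There are no cusp forms of weight one and level $37$. So $M_1(\fn,R)^\psi$ is generated by the Eisenstein series $-B_{1,\psi}/2+q+\cdots$, and $B_{1,\psi}\equiv B_{32}/32\equiv0\pmod{37}$.
\end{remark}

\subsection{The image in weight two}\label{ss:image}
We first prove a general statement about residues. Put $K=W[1/p]$ and $I=\mathrm{Gal}(\overline K/K)$. Call a finite $I$-module of $p$-power order \textbf{negligible} if none of its Jordan--H\"older factors is trivial. Such modules are closed under subquotients and extensions.

\begin{lemma}\label{l:FM}
Let $Z$ be smooth and projective over $W$, of pure relative dimension $e\le p-2$. For all $i$, the specialization map
\[ H^i(Z_{\overline\F_p},\F_p)\to H^i(Z_{\overline K},\F_p) \]
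is injective with negligible cokernel.
\end{lemma}

\begin{proof}
Let $i\le e$. Li--Liu \cite[\S4.2]{ll} prove that over an absolutely unramified base, specialization is injective in degrees $i<p$. By Fontaine--Messing \cite{fm}, $M=H^i_{\rm dR}(Z_{\overline\F_p})$ is a Fontaine--Laffaille module with weights in $[0,i]$, and its Galois representation is $H^i(Z_{\overline K},\F_p)$.

For weights in $[0,p-2]$, the Fontaine--Laffaille functor is exact and takes distinct simple objects to distinct irreducible representations. By the classification of simple objects, the undivided Frobenius $\varphi_0$ is bijective on the trivial one and nilpotent on all others \cite[\S\S4--6]{fl}. So the multiplicity of the trivial representation is the stable rank of Frobenius on $M$. Frobenius on the de Rham complex factors through $\cO$, so this is its stable rank on $H^i(Z_{\overline\F_p},\cO)$. By Artin--Schreier theory that rank is $\dim H^i(Z_{\overline\F_p},\F_p)$. The cokernel is therefore negligible.

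Let $i>e$. The source is then zero. By Poincar\'e duality, a trivial factor of the target would give a factor $\F_p(-e)$ of $H^{2e-i}(Z_{\overline K},\F_p)$. That factor has weight $e>2e-i$, which is impossible.
\end{proof}

Let $\cX$ be smooth and projective over $W$, of pure relative dimension $d$. Let $\cD$ be a relative strict normal crossings divisor, with complement $\cY$. Let $P$ be the module of $\Z_p$-valued functions of a corner and an ordering of its branches, alternating in the ordering. Iterated residues give maps
\[ \Res\colon H^0(\cX,\Omega^d(\log\cD))\to W\otimes P,\qquad \Res\colon H^d(\cY_{\overline K},\Z_p(d))\to P . \]

\begin{prop}\label{p:abstract}
Suppose that $d\le p-2$. Let a finite group $\Delta$ act on $(\cX,\cD)$ over $W$, and let $B$ be a $\Z_p[\Delta]$-module that is finite free over $\Z_p$. If $f\in(H^0(\cX,\Omega^d(\log\cD))\otimes B)^\Delta$, then
\[ \Res f\in W\otimes\Res H^d([\Delta\backslash\cY_{\overline K}],B(d)). \]
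\end{prop}

\begin{proof}
Fix $n$. A subscript $n$ denotes reduction modulo $p^n$, and $\vee$ denotes the $\Z/p^n$-dual. For a complex $Q$ of $(\Z/p^n)[\Delta]$-modules, put
\[ h^i(Q)=H^i\bigl(Q\otimes^{L}_{(\Z/p^n)[\Delta]}B_n^\vee\bigr). \]

The extension by zero of $\Z/p^n$ from $\cY$ has an equivariant resolution whose term in degree $i$ is the constant sheaf on the closed strata of codimension $i$, twisted by the sign of an ordering of the branches. By Lemma~\ref{l:FM} and d\'evissage, the cone $Q$ of
\[ R\Gamma_c(\cY_{\overline\F_p},\Z/p^n)\to R\Gamma_c(\cY_{\overline K},\Z/p^n) \]
has negligible cohomology. The actions of $I$ and $\Delta$ commute, so the Tor spectral sequence shows that $h^{d-1}(Q)$ is negligible too. Since $I$ acts trivially on the cohomology of the special fiber, the map
\[ \mathrm{sp}\colon h^d(R\Gamma_c(\cY_{\overline\F_p},\Z/p^n))\to h^d(R\Gamma_c(\cY_{\overline K},\Z/p^n)) \]
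is injective.

The last term of the resolution gives a map
\[ \delta\colon(P_n^\vee\otimes B_n^\vee)_\Delta\to h^d(R\Gamma_c(\cY_{\overline\F_p},\Z/p^n)). \]
By Poincar\'e duality, $\mathrm{sp}\circ\delta$ is dual, up to sign, to
\[ \Res\colon H^d([\Delta\backslash\cY_{\overline K}],B_n(d))\to(P_n\otimes B_n)^\Delta . \]
Call the image of this map $E_n$. If $a$ annihilates $E_n$, then $\mathrm{sp}(\delta(a))=0$, and hence $\delta(a)=0$.

The sheaf $\cO_{\cX_n}(-\cD)$ has the analogous resolution by structure sheaves of strata. The inclusions $\Z/p^n\subset\cO$ on the \'etale site of $\cX_n$ map the first resolution to the second. Under Serre duality, the image of $\delta(a)$ in $h^d(R\Gamma(\cX_n,\cO(-\cD)))$ pairs with $f$ to give $\pm\langle a,\Res f\rangle\in W_n$. Thus $\langle a,\Res f\rangle=0$ whenever $a$ annihilates $E_n$.

It follows that for each $\Z_p$-linear $\phi\colon W\to\Z_p$, the vector $\phi(\Res f)$ lies in $E_n$ modulo $p^n$. This holds for all $n$, and the cohomology groups with coefficients in $B_n$ are finite. So $\phi(\Res f)$ is the residue of a class with coefficients in $B(d)$. As $W$ is the completion of a free $\Z_p$-module and $\phi$ is arbitrary, the proposition follows.
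\end{proof}

Now let $k=2$ and let $\fn$ be prime to $p$. Let $\Pi_\alpha\subset\mathrm{PGL}_F(H_\Q)$ be the group of elements represented by an isomorphism $\alpha\cong\alpha\otimes\fc$ for some $\fc$. The class of $\fc$ defines a homomorphism $\Pi_\alpha\to G_\fn$, which factors through the finite group $\Delta_\alpha=\Pi_\alpha/\Gamma_\alpha$. With $\alpha$ running over the $G$-orbits of components,
\[ Y_0(\fn)=\coprod_\alpha[\Delta_\alpha\backslash Y_\alpha]. \]
Likewise, a $G$-invariant form or constant term with coefficients in $B$ is a collection of $\Delta_\alpha$-invariant ones on these $Y_\alpha$. All $w_L$ are prime to $p$ by \eqref{e:width}. Pulling back to $Y_\alpha$ and applying $\res_L$ therefore defines the map $\res$ of the introduction.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Embed $\overline K$ in $\C_p$. Given $\xi\in H^d(Y_0(\fn),B)$, apply $\Theta_\alpha\otimes1$ to its pullbacks. By Proposition~\ref{p:HT} and (Q1), we get an element of $M_2(\fn,\cO_{\C_p}\otimes B)^G$ with constant terms $\res(\xi)$. The inclusion follows, since $\cO_{\C_p}$ is faithfully flat over $W$.

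Suppose that $p>d+1$ is unramified in $F$. Choose a sufficiently fine smooth projective cone decomposition admissible for $\Pi_\alpha$. Then $\overline Y_\alpha$ has a smooth projective model $\cX$ over $W$, with irreducible special fiber and relative strict normal crossings boundary $\cD$ \cite{rap,chai}. The group $\Delta_\alpha$ acts by changing the polarization and level structure and by $A\mapsto A\otimes\fc$. This action extends to $\cX$, as in \cite[\S7.1]{sil}.

Let $f\in M_2(\fn,W\otimes B)^G$. The logarithmic form $\kappa_\alpha(f_\alpha)$ has an integral expansion at a corner. Since the special fiber is irreducible, it extends to a $\Delta_\alpha$-invariant section of $\Omega^d(\log\cD)\otimes B$ on $\cX$. By \eqref{e:eta}, its residue at any positively ordered corner over $L$ is $w_La_0(f,L)$. The residue of a class $\xi$ at the same corner is $\int_{T_L}\xi=w_L\res_L(\xi)$. Proposition~\ref{p:abstract} now gives the reverse inclusion.
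\end{proof}

\subsection{Applications}\label{ss:appl}
The group ring forms of \cite[\S8.5]{sil} are obtained there from the surjectivity of \eqref{e:sil}. They therefore exist in every weight of the required parity covered by Theorem~\ref{t:range}(1).

Since Theorem~\ref{t:global} covers all cusps, it also produces cusp forms directly, without an ordinary projector or a change of weight.

\begin{corollary}
Let $k\ge3$, let $\cO\subset R\subset\C$ be a ring, and let $0\ne x\in R$. Suppose that all constant terms of $f\in M_k(\fn,R)^\psi$ lie in $xR$. Then $f$ is congruent modulo $x$ to a cusp form in $M_k(\fn,R)^\psi$.
\end{corollary}

\begin{proof}
Take $f-x\,s(x^{-1}\const(f))$.
\end{proof}

For comparison, Fretwell--Roberts \cite{fr} obtain Eisenstein congruences in weight $k\ge3$ at primes $p>k+1$ that are unramified in $F$ and prime to the level, under a smallness hypothesis on the level structure.

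Finally, in level one the weight two obstruction is related to algebraic $K$-theory.

\begin{corollary}
Let $F$ be a cubic field of narrow class number one, with fundamental units $u_1,u_2$. Let $p\ge5$ be unramified in $F$, and let $p^r$ be the order of the Steinberg symbol $\{u_1,u_2\}$ in $K_2(F)\otimes\Z_p$. Then $p^r$ divides the constant term of every $f\in M_2((1),\Z)$.
\end{corollary}

\begin{proof}
Here $Y_0(1)=\mathrm{PSL}_2(\cO_F)\backslash\cH^3$ has one cusp, whose stabilizer we call $\Pi_\infty$. By Theorem~\ref{t:two}, the constant term $a$ of $f$ is the residue of some $\xi\in H^3(Y_0(1),\Z_p)$. The isotropy groups have order prime to $p$, because $\zeta_p+\zeta_p^{-1}\notin F$. So Poincar\'e--Lefschetz duality holds with $\Z_p$-coefficients.

The restriction of $\xi$ to the boundary is dual to a class $z\in H_2(\Pi_\infty,\Z_p)$ that vanishes in $H_2(Y_0(1),\Z_p)$. The image of $z$ in $H_2(\cO_F^*/\{\pm1\},\Z_p)$ is $\pm a\,(u_1\wedge u_2)$. As $p$ is odd, we may replace $\mathrm{PSL}_2$ by $\mathrm{SL}_2$. The Borel subgroup of $\mathrm{SL}_2(F)$ has the same homology as its diagonal torus. Stabilization to $H_2(\mathrm{SL}(F),\Z)=K_2(F)$ sends the class $u_1\wedge u_2$ of that torus to $\pm2\{u_1,u_2\}$. Hence $a\{u_1,u_2\}=0$ in $K_2(F)\otimes\Z_p$.
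\end{proof}

\end{document}
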